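\documentclass[1p,times,sort&compress]{elsarticle}
\usepackage{amsfonts,amsmath,amsthm}
\DeclareMathOperator{\Ff}{Fact}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\LPS}{LPS}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\begin{frontmatter}
\title{Rauzy rules for the generalized palindromization map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The palindromization map $\psi_X$ relative to a code $X$ was defined by de~Luca and De~Luca. They extended Justin's formula to $\psi_X$ and deduced that each generalized Arnoux-Rauzy word, or $X$-AR word, is the image of a standard Arnoux-Rauzy word under a morphism. We give a short, self-contained proof of this theorem. It rests on one lemma about longest palindromic suffixes, which shows that the closure steps obey the Rauzy rules. Only one of the three original hypotheses of the formula is needed, and the finite prefix code $X$ need not be maximal.

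The same rules yield the known linear bounds on the factor complexity of an $X$-AR word. They also show that this complexity equals $(\card(X)-1)n+c$ for a constant $c$ and all large $n$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Starting from the empty word, one can build longer and longer palindromes by repeatedly appending a letter and completing the result to a shortest palindrome. The map $\psi$ sending the sequence of appended letters to the word so obtained is the palindromization map of de~Luca \cite{deluca}. When every letter is appended infinitely often, it produces the standard Sturmian words on two letters and, as shown by Droubay, Justin, and Pirillo \cite{DJP}, the standard Arnoux-Rauzy words \cite{AR,Rauzy} on larger alphabets. The link between $\psi$ and morphisms is a functional equation known as Justin's formula \cite{J}.

The construction has been extended in several directions. Bucci, de~Luca, De~Luca, and Zamboni \cite{BdDZ} let the iteration start from a non-empty seed, and proved that the resulting words are morphic images of standard episturmian words. Kassel and Reutenauer \cite{KR} extended $\psi$ to the free group of rank two and read Justin's formula as a cocycle relation (see also \cite{PR}). In \cite{dD}, de~Luca and De~Luca appended words of a code $X$ instead of letters. This gives a map $\psi_X$ and, for a finite maximal prefix code, the class of $X$-AR words.

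The main result of \cite{dD} (Theorem~5.13 with Corollary~5.14) is the following. Let $\mu$ be a bijection from an alphabet $B$ onto $X$. If a prefix $\psi_X(z)$ of an $X$-AR word is \emph{full}, that is, satisfies three conditions recalled below, then for an explicit morphism $\varphi_z$ one has
\[
\psi_X(z\mu(w))=\varphi_z(\psi(w))\,\psi_X(z)\qquad\text{for all }w\in B^*;
\]
moreover, each $X$-AR word is the image under a morphism of a standard Arnoux-Rauzy word over $B$. The proof in \cite{dD}, which is the only one we know of, has three parts. Fullness is shown to persist under closure steps. A full prefix is shown to exist, by way of uniform recurrence, aperiodicity, and $\omega$-power freeness. The formula is then obtained by an induction that tracks the last occurrence of each code word.

In this paper we prove the theorem by comparing just two consecutive closure steps. No record of earlier steps is needed, so fullness has to be neither established nor propagated, and the results on recurrence and powers become unnecessary. The only hypothesis left is a lower bound on the minimal period of $\psi_X(z)$, which longer prefixes inherit automatically.

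Several ingredients are borrowed. The morphisms $\varphi_z$ come from \cite{dD}. So do the use of the minimal period to exclude unwanted palindromic prefixes and the passage between palindromic prefixes and suffixes (see the proofs of Proposition~5.9 and Lemma~5.12 there). For $X$ equal to the alphabet, our recurrence is the classical system of Rauzy rules \cite{Rauzy,AR}, and the product obtained by iterating it is a formula of Justin and Pirillo \cite{JP}. None of these results is assumed in the proofs.

Section~\ref{sec:two} fixes the notation. In Section~\ref{sec:three} we prove the formula, and in Section~\ref{sec:four} we apply it to $X$-AR words, which completes the proof of the main result. Section~\ref{sec:five} is a complement: we recover the complexity bounds of \cite{dD} and show that the complexity is eventually affine.

\section{Notation and preliminaries}\label{sec:two}

We write $A^*$ for the set of words over a finite alphabet $A$, $\varepsilon$ for the empty word, $|w|$ for the length of $w$, and $w^\sim$ for its reversal. A word $w$ is a \emph{palindrome} if $w=w^\sim$. A palindromic prefix of a palindrome is also a suffix of it. For an infinite word $s$, the set of its factors is $\Ff s$, and the number of those of length $n$ is $p_s(n)$.

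An integer $p\geq1$ is a \emph{period} of a word if any two of its letters at distance $p$ are equal. The least period of $w$ is denoted by $\pi(w)$. Thus $\pi(\varepsilon)=1$, and $\pi(w)\leq|w|$ for $w\neq\varepsilon$. If $v$ is a factor of $w$, then $\pi(v)\leq\pi(w)$. The distance between two distinct occurrences of $v$ in a word is a period of $v$. In particular,
\begin{equation}\label{eq:centre}
\text{if $v$ and $pvq$ are palindromes and $|p|,|q|<\pi(v)$, then $|p|=|q|$,}
\end{equation}
since $v$ occurs in $pvq=q^\sim vp^\sim$ at the positions $|p|$ and $|q|$.

A \emph{prefix code} is a set of non-empty words none of which is a prefix of another. Throughout the paper, $X\subseteq A^*$ is a non-empty finite prefix code, and
\[
k=\card(X),\qquad \ell=\max_{x\in X}|x|.
\]
We fix an alphabet $B$ and a bijection $\mu:B\to X$, extended to a morphism on $B^*$.

\subsection{The palindromization maps}

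Let $w^{(+)}$ be the shortest palindrome beginning with $w$, and $\LPS(w)$ the longest palindromic suffix of $w$. For $|t|\leq|w|$, the word $wt^\sim$ is a palindrome exactly when $w=tQ$ for a palindrome $Q$. This gives the usual rule (cf.~\cite{deluca}):
\begin{equation}\label{eq:closure}
\text{if $w=tQ$ with $Q=\LPS(w)$, then $w^{(+)}=tQt^\sim$.}
\end{equation}
The map $\psi_X$ is defined on $X^*$ by
\[
\psi_X(\varepsilon)=\varepsilon,\qquad \psi_X(zx)=(\psi_X(z)x)^{(+)}\quad(z\in X^*,\ x\in X).
\]
As $\psi_X(z)$ is a proper prefix of $\psi_X(zx)$, the map extends to infinite products of code words by passing to the limit. When the code is an alphabet, we write $\psi$ for $\psi_X$. A \emph{standard Arnoux-Rauzy word} over $B$ is a word $\psi(b_1b_2\cdots)$, $b_i\in B$, where each letter of $B$ equals $b_i$ for infinitely many $i$.

For $z\in X^*$, the morphism $\varphi_z:B^*\to A^*$ is defined by the first of the equalities
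\begin{equation}\label{eq:phi}
\psi_X(z\mu(b))=\varphi_z(b)\,\psi_X(z)=\psi_X(z)\,\varphi_z(b)^\sim\qquad(b\in B);
\end{equation}
the second follows by reversal. The word $\varphi_z(b)^\sim$ begins with $\mu(b)$. Hence the images of the letters are non-empty and none is a suffix of the image of another letter, so that $\varphi_z$ is injective.

For comparison with \cite{dD}, we recall that $u=\psi_X(x_1\cdots x_n)$, $x_i\in X$, is called \emph{full} there if:
\begin{itemize}
\item[F1.] each word of $X$ is among $x_1,\ldots,x_n$;
\item[F2.] $\pi(u)\geq\ell$;
\item[F3.] for each $x\in X$, the longest palindrome $\Delta$ such that $u$ begins with $\Delta x$ is $\psi_X(x_1\cdots x_{r-1})$, where $r\leq n$ is the last index with $x_r=x$.
\end{itemize}

\section{A generalized Justin formula}\label{sec:three}

The following lemma describes the effect of one closure step on the next.

\begin{lemma}\label{lem:key}
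Let $v$ be a palindrome with $\pi(v)\geq\ell$, let $x,y\in X$, and set $v'=(vy)^{(+)}$. Then
\[
\LPS(v'x)=
\begin{cases}
y^\sim vy&\text{if }x=y,\\
\LPS(vx)&\text{if }x\neq y.
\end{cases}
\]
\end{lemma}

\begin{proof}
The palindrome $v'$ ends with $y^\sim v$. Thus $vx$ is a suffix of $v'x$, and $y^\sim vy$ is a palindromic suffix of $v'y$. It is therefore enough to show that if $v'x$ has a palindromic suffix $Q=tvx$ with $t\neq\varepsilon$, then $x=y$ and $Q=y^\sim vy$.

The word $v$ occurs in $Q=tvx=x^\sim vt^\sim$ at the positions $|t|$ and $|x|$. If $|t|<|x|$, it would have the period $|x|-|t|<\ell$. Hence $|t|\geq|x|$, and $Q=x^\sim\Delta x$ for a palindrome $\Delta$ with $|\Delta|\geq|v|$.

Since $v'$ ends with $x^\sim\Delta$, it begins with $\Delta x$. It also begins with $vy$. The palindrome $\Delta$ is shorter than $v'=(vy)^{(+)}$, so it cannot begin with $vy$. Thus $\Delta=vq$ with $|q|<|y|\leq\pi(v)$, and \eqref{eq:centre} gives $\Delta=v$. Now $vx$ and $vy$ are both prefixes of $v'$, whence $x=y$ because $X$ is a prefix code.
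\end{proof}

For $b\in B$, let $L_b$ be the endomorphism of $B^*$ given by $L_b(b)=b$ and $L_b(c)=bc$ for the letters $c\neq b$. In terms of the morphisms $\varphi_z$, the lemma takes the form of the Rauzy rules.

\begin{prop}\label{prop:rauzy}
If $z\in X^*$ and $\pi(\psi_X(z))\geq\ell$, then $\varphi_{z\mu(b)}=\varphi_z\circ L_b$ for all $b\in B$.
\end{prop}

\begin{proof}
Set $v=\psi_X(z)$, $y=\mu(b)$, and $r=\varphi_z(b)$, so that $v'=(vy)^{(+)}=rv=vr^\sim$. Writing $r=ty^\sim$, we have $v'y=t(y^\sim vy)$. By Lemma~\ref{lem:key} and \eqref{eq:closure},
\[
(v'y)^{(+)}=ty^\sim vyt^\sim=rvr^\sim=\varphi_z(b)\,v'.
\]
If $x=\mu(c)$ with $c\neq b$, the lemma says that $v'x=rvx$ and $vx$ have the same longest palindromic suffix. Therefore
\[
(v'x)^{(+)}=r\,(vx)^{(+)}\,r^\sim=r\,\varphi_z(c)\,vr^\sim=\varphi_z(bc)\,v'.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a finite prefix code and let $z\in X^*$ satisfy $\pi(\psi_X(z))\geq\ell$, as is the case when $\psi_X(z)$ is full. Then for all $w\in B^*$,
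\[
\psi_X(z\mu(w))=\varphi_z(\psi(w))\,\psi_X(z).
\]
\end{thm}

\begin{proof}
Write $w=b_1\cdots b_n$ with $b_i\in B$, and set
\[
z_i=z\mu(b_1\cdots b_i),\qquad h_i=(L_{b_1}\circ\cdots\circ L_{b_{i-1}})(b_i),
\]
with $z_0=z$ and $h_1=b_1$. Each $\psi_X(z_i)$ begins with $\psi_X(z)$, so its least period is at least $\ell$. Repeated use of Proposition~\ref{prop:rauzy} gives $\varphi_{z_{i-1}}(b_i)=\varphi_z(h_i)$, that is, $\psi_X(z_i)=\varphi_z(h_i)\,\psi_X(z_{i-1})$. Hence
\begin{equation}\label{eq:product}
\psi_X(z\mu(w))=\varphi_z(h_n\cdots h_1)\,\psi_X(z).
\end{equation}
The word $h_n\cdots h_1$ depends on $w$ alone. To identify it, apply \eqref{eq:product} with $X=A=B$, $\mu=\mathrm{id}$, and $z=\varepsilon$. This is allowed, since then $\ell=1=\pi(\varepsilon)$. In this case $\varphi_z$ is the identity, and \eqref{eq:product} reads $\psi(w)=h_n\cdots h_1$.
\end{proof}

For $X=A=B$ and $\mu=\mathrm{id}$ the hypothesis holds for every $z$, and the theorem is Justin's formula itself. In general, the bound $\ell$ cannot be lowered to $\ell-1$.

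\begin{example}
Let $X=\{a,ba,bb\}$, with $\mu(0)=a$, $\mu(1)=ba$, and $\mu(2)=bb$. For $z=bb$, the word $\psi_X(z)=bb$ has least period $1=\ell-1$, and $\varphi_z(1)=b^3ab$, $\varphi_z(2)=bb$. Taking $w=12$, we find
\[
\psi_X(z\mu(w))=b^3ab^5ab^3,\qquad
\varphi_z(\psi(w))\,\psi_X(z)=\varphi_z(121)\,bb=b^3ab^6ab^3.
\]
\end{example}

\section{Generalized Arnoux-Rauzy words}\label{sec:four}

From now on $k\geq2$. We call $s=\psi_X(x_1x_2\cdots)$, $x_i\in X$, an \emph{$X$-AR word} if each word of $X$ equals $x_i$ for infinitely many $i$. This is the definition of \cite{dD}, except that we do not require $X$ to be maximal. Given such a word, we set
\[
b_n=\mu^{-1}(x_n),\qquad u_n=\psi_X(x_1\cdots x_n),\qquad \varphi_n=\varphi_{x_1\cdots x_n}.
\]
For $n\geq0$ and $x\in X$ there is $j\geq n$ with $x_{j+1}=x$. Then $u_jx$ is a prefix of $s$ and $u_j$ ends with $u_n$. Thus
\begin{equation}\label{eq:ext}
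u_nX\subseteq\Ff s\qquad\text{for all }n\geq0.
\end{equation}

\begin{thm}\label{thm:morphic}
Let $s$ be an $X$-AR word. Then $\pi(u_m)\geq\ell$ for all large $m$, and whenever this inequality holds,
\[
s=\varphi_m(\psi(b_{m+1}b_{m+2}\cdots)).
\]
In particular, $s$ is the image under an injective morphism of a standard Arnoux-Rauzy word on $\card(X)$ letters.
\end{thm}

\begin{proof}
The sequence $\pi(u_n)$ is non-decreasing. If it were bounded, its final value $p$ would be a period of $s$. Choose $n$ with $|u_n|\geq p$, and distinct $x,y\in X$. By \eqref{eq:ext}, both $u_nx$ and $u_ny$ would have period $p$. As they share their first $p$ letters, one would be a prefix of the other, which is impossible since $X$ is a prefix code. Hence $\pi(u_n)$ tends to infinity.

If $\pi(u_m)\geq\ell$, then by Theorem~\ref{thm:main} the word $\varphi_m(\psi(b_{m+1}\cdots b_n))$ is a prefix of $u_n$, and so of $s$, for every $n>m$. The lengths of these prefixes tend to infinity, which gives the formula. Finally, every letter of $B$ occurs infinitely often in $b_{m+1}b_{m+2}\cdots$.
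\end{proof}

\begin{example}
Let $X=\{ab,b,aa\}$ and $s=\psi_X((ab\cdot b\cdot aa)^\omega)$, as in \cite[Example~5.1]{dD}, with $\mu(0)=ab$, $\mu(1)=b$, and $\mu(2)=aa$. The prefix $u_1=aba$ is not full, but $\pi(u_1)=2=\ell$. Therefore $s=\varphi_1(\psi((120)^\omega))$, where $\varphi_1(0)=aba$, $\varphi_1(1)=ab$, and $\varphi_1(2)=abaa$.
\end{example}

\begin{remark}
Although we did not need it, the fullness of $u_n$ for large $n$ \cite[Corollary~5.11]{dD} also follows. Let $\pi(u_m)\geq\ell$, and suppose that every code word is among $x_{m+1},\ldots,x_n$. Then F1 and F2 hold. If $r\leq n$ is the last index with $x_r=x$, Lemma~\ref{lem:key} gives
\[
\LPS(u_nx)=\cdots=\LPS(u_rx)=x^\sim u_{r-1}x.
\]
This implies F3, because for a palindrome $\Delta$ the word $u_n$ begins with $\Delta x$ exactly when $u_nx$ ends with $x^\sim\Delta x$.
\end{remark}

\section{Factor complexity}\label{sec:five}

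Let $s$ be an $X$-AR word. We fix $m$ with $\pi(u_m)\geq\ell$, and set
\[
N=|u_m|+\ell-1,\qquad C=\sum_{b\in B}|\varphi_m(b)|-(k-1)|u_m|.
\]
As in \cite{dD}, the lower estimate below comes from the proper prefixes of the code words, and the upper one from a covering of $s$ by copies of $u_j$. The Rauzy rules show that the two estimates have the same slope.

\begin{thm}\label{thm:complexity}
For $n\geq N$, the sequence $p_s(n)-(k-1)n$ is non-decreasing and at most $C$. Consequently, there is an integer $c$ such that $p_s(n)=(k-1)n+c$ for all large $n$.
\end{thm}

\begin{proof}
Let $P$ be the set of proper prefixes of words of $X$, including $\varepsilon$. For $q\in P$, let $d_q$ be the number of letters $a$ with $qa\in P\cup X$. Each non-empty word of the disjoint union $P\cup X$ is counted once in this way, so
\begin{equation}\label{eq:tree}
\sum_{q\in P}(d_q-1)=k-1.
\end{equation}
Given $n\geq N$, choose $j\geq m$ with $|u_j|\geq n$. For $q\in P$, let $f_q$ be the suffix of length $n$ of $u_jq$; it ends with $u_mq$. The words $f_q$ are distinct, since $f_q=f_{q'}$ with $q\neq q'$ would give two distinct occurrences of $u_m$ at distance less than $\ell$. By \eqref{eq:ext}, $f_q$ is followed in $s$ by at least $d_q$ different letters. Every other factor of length $n$ is followed by at least one letter. Hence
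\begin{equation}\label{eq:diff}
p_s(n+1)-p_s(n)\geq\sum_{q\in P}(d_q-1)=k-1,
\end{equation}
and the sequence is non-decreasing.

It now suffices to prove the upper bound for the lengths $n=|u_j|$, $j\geq m$, as these are unbounded. By Theorem~\ref{thm:morphic}, $s$ is a product of blocks $\varphi_j(b)$, $b\in B$. By \eqref{eq:phi} and induction, $\varphi_j(w)u_j$ begins with $u_j$ for every $w\in B^*$, so every infinite product of blocks begins with $u_j$. A factor of length $|u_j|$ which starts inside a block $\varphi_j(b)$ thus lies in $\varphi_j(b)u_j$, and is determined by $b$ and its starting position in the block. Therefore
\[
p_s(|u_j|)-(k-1)|u_j|\leq\sum_{b\in B}|\varphi_j(b)|-(k-1)|u_j|.
\]
When $j$ increases by one, $|u_j|$ grows by $|\varphi_j(b_{j+1})|$, and by Proposition~\ref{prop:rauzy} the sum grows by $k-1$ times this amount. The right-hand side is thus always equal to $C$.
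\end{proof}

This contains the linear lower bound of \cite[Corollary~5.8]{dD}. The next corollary gives Theorems~5.7 and~5.15 of that paper. A factor of $s$ is \emph{right special of order $e$} if it is followed in $s$ by exactly $e\geq2$ different letters.

\begin{cor}
Let $s$, $m$, and $N$ be as above.
\begin{enumerate}
\item If $X$ is a maximal prefix code and $d=\card(A)$, then $s$ has at least $(k-1)/(d-1)$ right special factors of order $d$ of each length $n\geq N$. For large $n$ it has exactly this many, and no other right special factor of length $n$.
\item If $u_m$ is full, then $p_s(n)\leq2kn-k$ for all $n\geq|u_m|$.
\end{enumerate}
\end{cor}

\begin{proof}
1. If $q\in P$, $a\in A$, and $qa\notin P\cup X$, then $X\cup\{qa\}$ is a larger prefix code. So maximality gives $d_q=d$ for all $q\in P$, and $\card(P)=(k-1)/(d-1)$ by \eqref{eq:tree}. The words $f_q$ are the required factors. For large $n$, equality holds in \eqref{eq:diff}, which excludes any further right special factor.

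2. By F1, for each $x\in X$ the word $u_m$ has a prefix $\Delta x$ with $\Delta$ a palindrome. Then $u_mx$ has the palindromic suffix $x^\sim\Delta x$, and \eqref{eq:closure} gives $|(u_mx)^{(+)}|\leq2|u_m|$. Thus $|\varphi_m(b)|\leq|u_m|$ for all $b\in B$, whence $C\leq|u_m|$. Moreover $\ell\leq\pi(u_m)\leq|u_m|$. For $n\geq|u_m|$ we therefore have $2n-1\geq N$, and since $p_s$ is non-decreasing,
\[
p_s(n)\leq p_s(2n-1)\leq(k-1)(2n-1)+n\leq k(2n-1).\qedhere
\]
\end{proof}

\small
\begin{thebibliography}{10}

\bibitem{deluca}
A.~de~Luca, Sturmian words: structure, combinatorics, and their arithmetics, Theor. Comput. Sci. 183 (1997) 45--82.

\bibitem{DJP}
X.~Droubay, J.~Justin, G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy, Theor. Comput. Sci. 255 (2001) 539--553.

\bibitem{AR}
P.~Arnoux, G.~Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, Bull. Soc. Math. France 119 (1991) 199--215.

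\bibitem{Rauzy}
G.~Rauzy, Mots infinis en arithm\'etique, in: Automata on Infinite Words, volume 192 of Lecture Notes in Comput. Sci., Springer, Berlin, 1985, pp. 165--171.

\bibitem{J}
J.~Justin, Episturmian morphisms and a Galois theorem on continued fractions, Theor. Inform. Appl. 39 (2005) 207--215.

\bibitem{BdDZ}
M.~Bucci, A.~de~Luca, A.~De~Luca, L.~Q. Zamboni, On some problems related to palindrome closure, Theor. Inform. Appl. 42 (2008) 679--700.

\bibitem{KR}
C.~Kassel, C.~Reutenauer, A palindromization map for the free group, Theor. Comput. Sci. 409 (2008) 461--470.

\bibitem{PR}
D.~Perrin, C.~Reutenauer, The palindromization map, arXiv:2211.10638 (2022).

\bibitem{dD}
A.~de~Luca, A.~De~Luca, A generalized palindromization map in free monoids, arXiv:1111.1823 (2011).

\bibitem{JP}
J.~Justin, G.~Pirillo, Episturmian words and episturmian morphisms, Theor. Comput. Sci. 276 (2002) 281--313.

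\end{thebibliography}
\end{document}
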